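\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\PP}{\mathbf P}
\newcommand{\Af}{\mathbf A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Finitely many orbits in orbit closures]{A short proof of Popov's theorem on groups with finitely many orbits in every orbit closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~L.~Popov proved that three properties of a connected affine algebraic group $G$ are equivalent: all $G$-orbit closures consist of finitely many orbits; all actions of $G$ on irreducible varieties are modality-regular; $G$ is a torus or the product of a torus and $\Ga$. We give a short proof that treats all characteristics at once. It uses two projective representations and one blow-up.
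\end{abstract}

\maketitle

\section{Introduction}

The closure of an orbit of an algebraic group may well contain infinitely many orbits. For a torus this never happens. For a connected complex reductive group $G$, the spaces $G/H$ all of whose equivariant embeddings have finitely many orbits are the spherical ones; see \cite{A85}, \cite{LV83}. Popov determined the groups for which finiteness holds with no restriction on the action.

\begin{theorem}[\cite{P21}]\label{t1}
A connected affine algebraic group $G$ has finitely many orbits in each orbit closure of each of its actions if and only if $G$ is isomorphic to $T$ or to $T\times\Ga$, where $T$ is a torus.
\end{theorem}

He also described the same groups by means of modality, the largest number of parameters in a family of orbits.

\begin{theorem}[\cite{P21}]\label{t2}
The groups of Theorem~{\rm\ref{t1}} are exactly the connected affine algebraic groups $G$ such that every irreducible $G$-variety $X$ has modality $\dim X-\max_{x\in X}\dim G\cdot x$.
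\end{theorem}

Some cases were known before. Vinberg \cite[Prop.~1]{V86} treated the modality of torus actions. In characteristic zero, Arzhantsev and Kotenkova \cite{AK15} showed that the normal equivariant embeddings of $T\times\Ga$ are toric and have finitely many orbits. The two-dimensional Witt group was excluded in \cite{P19}.

The only proof of the full result known to me is that of \cite{P21}. To exclude all other groups, it passes to subgroups by means of Sumihiro's theorem and homogeneous fiber spaces, and then examines semisimple groups and two-dimensional solvable groups. In positive characteristic this involves the classification of central extensions of $\Ga$ by $\Ga$. The converse is proved there by studying sheets and the fibers of categorical quotients of torus-stable affine charts.

The proof below needs none of these tools. It has three steps.
\begin{enumerate}
\item The kernel of a matrix does not change under left multiplication by $G$. So finiteness of the number of orbits in the closure of $G$ in $\PP(\End V)$ forces the weight spaces of every one-parameter subgroup to be $G$-stable. Hence the tori of $G$ are central.
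\item On a unipotent group of dimension at least $2$, the existence of fixed vectors yields two functions, and these yield an orbit closure containing a line of fixed points.
\item A blow-up reduces the statement on modality to the case of a divisor, and a subgroup of $T\times\Ga$ that acts faithfully and fixes a divisor pointwise has dimension at most $1$.
\end{enumerate}

These steps have the following antecedents. Step (1) starts from the familiar example of ${\rm GL}_n$ acting on matrices by left multiplication \cite[\S6]{T06}; limits along one-parameter subgroups were used to produce infinitely many orbits by Akhiezer \cite{A85}. Step (2) keeps the idea of \cite{P19} and \cite[Prop.~2]{P21}, namely a module containing the powers of an additive function and a degeneration to a line of fixed points; the gain is that the group law need not be known. In step (3), replacing a stable subvariety by an invariant valuation is a standard device of the theory of embeddings \cite{LV83}, and the computation on the divisor is modeled on the one for ramification groups in \cite[Chap.~IV, \S2]{S79}.

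Sections 2 and 3 fix the terminology. Theorems \ref{t1} and \ref{t2} are combined into Theorem~\ref{main} in Section~4. Section~5 carries out steps (1) and (2), Section~6 prepares step (3), and Section~7 completes the proof.

\section{Conventions, notation, and terminology}

The ground field $k$ is algebraically closed, of any characteristic. Groups are affine algebraic groups, actions are morphic, and modules are rational. We write $e$ for the identity element, $G^0$ for the identity component of $G$, and $G_x$ for the stabilizer of a point $x$. Apart from the elementary properties of tori, Jordan decomposition, and dimension, we use the following textbook facts.

\begin{enumerate}
\item[(a)] If a maximal torus $T$ of a connected group $G$ is central, then $G=T\times U$, where $U$ is the connected subgroup formed by all unipotent elements \cite[11.5, 10.6]{B91}.
\item[(b)] A nontrivial connected unipotent group has a closed connected normal subgroup with quotient isomorphic to $\Ga$ \cite[10.6, 10.9]{B91}. A unipotent group fixes a nonzero vector in each nonzero module \cite[4.8]{B91}.
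\item[(c)] An action on an irreducible variety lifts to the blow-up along a stable closed subvariety, and also to the normalization. Both assertions follow from the universal properties of these constructions.
\end{enumerate}

\section{Modality}

Let $G$ be connected and let $X$ be a $G$-variety. A \emph{family} in $X$ is an irreducible, locally closed, $G$-stable subset $F$ whose orbits have a common dimension $s_F$. The \emph{modality} of $X$ is
\[
\md(G:X):=\max_F\,(\dim F-s_F),
\]
where $F$ runs over the families in $X$.

Since orbit dimension is lower semicontinuous, $X$ is a finite union of families. A family with $\dim F=s_F$ is a single orbit, because each of its orbits is open in it. Therefore
\begin{equation}\label{zero}
\md(G:X)=0\ \Longrightarrow\ \text{$X$ consists of finitely many orbits.}
\end{equation}

If $X$ is irreducible, the orbits of maximal dimension form an open family, so
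\begin{equation}\label{ineq}
\md(G:X)\geqslant \dim X-\max_{x\in X}\dim G\cdot x.
\end{equation}
One calls $X$ \emph{modality-regular} when \eqref{ineq} is an equality.

\section{Main result: formulation}

\begin{theorem}[{\cite[Thm.~3]{P21}}]\label{main}
For a connected affine algebraic group $G$, these three conditions are equivalent:
\begin{enumerate}
\item[(F)] each $G$-variety with a dense orbit consists of finitely many orbits;
\item[(M)] each irreducible $G$-variety is modality-regular;
\item[(G)] $G=T\times U$, where $T$ is a torus and $U$ is a connected unipotent group with $\dim U\leqslant 1$.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. In (G), the group $U$ is trivial or isomorphic to $\Ga$. By fact (a), condition (G) says that $G$ is commutative and its unipotent elements form a group of dimension at most $1$. Hence (G) passes to closed connected subgroups and to quotient groups.

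2. The proof of (F)$\Rightarrow$(G) applies (F) only to orbit closures in the projectivizations of finite-dimensional $G$-modules. So it suffices to test (F) on these.
\end{remarks}

\section{Auxiliary results: property (F)}

\subsection{Tori}

\begin{proposition}\label{central}
If a connected group $G$ satisfies {\rm(F)}, then every torus in $G$ is central.
\end{proposition}

\begin{proof}
Let $\rho\colon G\to{\rm GL}(V)$ be a representation with $0<\dim V<\infty$, and let $Y$ be the closure of the image of $\rho(G)$ in $\PP(\End V)$. Then $Y$ is stable under both left and right multiplication by $G$. The left action has a dense orbit, hence finitely many orbits, and $\ker A$ is constant as $[A]$ runs over one of them. So the set of subspaces $\{\ker A\mid [A]\in Y\}$ is finite. This set is permuted by $G$, since
\[
\rho(g)(\ker A)=\ker\big(A\rho(g)^{-1}\big).
\]
As $G$ is connected, \emph{$\ker A$ is a submodule of $V$ for every $[A]\in Y$.}

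Let $\lambda\colon\Gm\to G$ be a homomorphism, let $V_i$ be the subspace on which $\lambda(t)$ acts as $t^i$, and let $m$ be the least $i$ with $V_i\ne0$. The limit of $t^{-m}\rho(\lambda(t))$ at $t=0$ is the projection onto $V_m$, with kernel $\bigoplus_{i>m}V_i$. It defines a point of $Y$, so this kernel is a submodule. Applying the same argument to that submodule and continuing, we see that all the sums $\bigoplus_{i\geqslant j}V_i$ are submodules. So are the sums $\bigoplus_{i\leqslant j}V_i$, as we see on replacing $\lambda$ by $\lambda^{-1}$.

Thus each $V_j$ is a submodule, and $\rho(\lambda(t))$ commutes with $\rho(G)$. Taking $\rho$ faithful, we find that $\lambda(\Gm)$ is central. Every torus in $G$ is generated by subgroups of this form.
\end{proof}

\subsection{Unipotent groups}

\begin{proposition}\label{unip}
A connected unipotent group $U$ with $\dim U\geqslant2$ does not satisfy {\rm(F)}.
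\end{proposition}

\begin{proof}
By fact (b), there is a quotient homomorphism $x\colon U\to\Ga$ with connected kernel. Its fibers are irreducible of positive dimension, and the regular functions constant on them form the subalgebra $k[x]\subsetneq k[U]$.

Let $U$ act on $k[U]$ by left translations. Then $u\cdot x=x-x(u)$, so $k[x]$ is a submodule. By fact (b), some $y\in k[U]\setminus k[x]$ is fixed by $U$ modulo $k[x]$. Since $y$ is nonconstant on some fiber of $x$, the closure of the image of $(x,y)\colon U\to\Af^2$ contains a line $\{a\}\times\Af^1$. This closure is irreducible and projects onto the first axis, so it is all of $\Af^2$.

The translates of $y$ span a finite-dimensional space. Hence there is $n\geqslant1$ such that all the differences $u\cdot y-y$ are polynomials in $x$ of degree less than $n$. Then
\[
W':=\langle 1,x,\dots,x^{n-1}\rangle\ \subset\ W:=\langle 1,x,\dots,x^n,y\rangle
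\]
are submodules of $k[U]$, and $U$ acts trivially on $W/W'$.

Give $\PP(W^*)$ the coordinates dual to the displayed basis of $W$. The orbit of the point defined by evaluation at $e$ is
\[
\big\{\big(1:x(u):\dots:x(u)^n:y(u)\big)\mid u\in U\big\}.
\]
As $(x,y)$ is dominant, the closure of this orbit contains $(1:a:\dots:a^n:b)$ for all $a,b\in k$. Putting $a=t^{-1}$, $b=ct^{-n}$ and passing to the limit at $t=0$, we see that it contains $(0:\dots:0:1:c)$ for every $c\in k$. These points are represented by linear forms vanishing on $W'$, so each of them is fixed by $U$. Thus the closure contains infinitely many orbits.
\end{proof}

\section{Auxiliary results: modality}

In this section $\ell$ is a prime different from ${\rm char}\,k$. The first lemma is well known; we include a direct proof.

\begin{lemma}\label{generic}
Let a group $G$ satisfying {\rm(G)} act on an irreducible variety $Y$ with kernel $N$. Then $\dim G\cdot y=\dim G-\dim N$ for all $y$ in a dense open subset of $Y$.
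\end{lemma}

\begin{proof}
Passing to $G/N$, we may assume that $G=T\times U$ acts faithfully. Take the finitely many elements of order $\ell$ in $T$ and, if $U$ is nontrivial, one nonidentity element of $U$. The points $y$ fixed by none of these elements form a dense open set. For such $y$, fact (a) gives $G_y^0=T'\times U'$ with a subtorus $T'\subseteq T$ and a connected subgroup $U'\subseteq U$. The torus $T'$ has no element of order $\ell$, so it is trivial. The group $U'$ is trivial too, since $\dim U\leqslant1$ and $U'\neq U$ when $\dim U=1$.
\end{proof}

\begin{lemma}\label{divisor}
Let a group $H$ satisfying {\rm(G)} act faithfully on a normal irreducible variety $X$. If $H$ fixes every point of a prime divisor $D\subset X$, then $\dim H\leqslant1$.
\end{lemma}

\begin{proof}
Write $H=T\times U$. We may assume that $T$ is nontrivial. Let $v$ be the valuation of $K:=k(X)$ given by the order of vanishing along $D$, with $v(0)=\infty$.

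Since $X$ is normal, the points at which both $D$ and $X$ are smooth form a dense open subset $D_0$ of $D$. For $z\in D_0$, the group $H$ acts on the conormal line of $D$ at $z$ by a character $\chi_z$, necessarily trivial on $U$. If $t$ is a local equation of $D$, then $\chi_z(h)$ is the value of $(h\cdot t)/t$ at $z$, so it is a regular function of $z\in D_0$. For $h$ of finite order this function takes finitely many values and is therefore constant. Elements of finite order are dense in $T$, so $\chi:=\chi_z$ does not depend on $z$. Each $f\in K^\times$ is the product of $t^{v(f)}$ and a function of valuation zero, and $H$ acts trivially on $k(D)$. Hence
\begin{equation}\label{lead}
\frac{h\cdot f}{f}\Big|_D=\chi(h)^{v(f)}\qquad\text{for all } h\in H,\ f\in K^\times.
\end{equation}

An element of order $\ell$ in $T$ acts on $K$ as a diagonalizable $k$-linear operator other than the identity. Applying \eqref{lead} to an eigenvector with eigenvalue different from $1$, we see that $\chi$ is nontrivial.

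It remains to show that $\chi\colon H\to\Gm$ is injective. Suppose that $h\neq e$ and $\chi(h)=1$. Then $\delta:=h-1$ is a nonzero $k$-linear operator on $K$ that commutes with $H$. By \eqref{lead}, $v(\delta f)>v(f)$ for all $f\in K^\times$. Choose $f$ with $\delta f\ne0$ for which the positive integer $d:=v(\delta f)-v(f)$ is least.

Let $g\in H$. By \eqref{lead}, the function $g\cdot f-\chi(g)^{v(f)}f$ has valuation greater than $v(f)$. Applying $\delta$ and using the minimality of $d$, we get
\[
v\big(g\cdot\delta f-\chi(g)^{v(f)}\,\delta f\big)>v(f)+d=v(\delta f).
\]
Thus $(g\cdot\delta f)/\delta f$ restricts to $\chi(g)^{v(f)}$ on $D$. By \eqref{lead}, it also restricts to $\chi(g)^{v(f)+d}$. Hence $\chi^d=1$, which is impossible for a nontrivial character of a connected group.
\end{proof}

\section{Main result: proof}

1. (M)$\Rightarrow$(F). A $G$-variety with a dense orbit is irreducible, and by (M) its modality is $0$. Now apply \eqref{zero}.

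\smallskip

2. (F)$\Rightarrow$(G). By Proposition~\ref{central} and fact (a), $G=T\times U$ with $T$ a torus and $U$ connected unipotent. Any $U$-variety is a $G$-variety with the same orbits, via the projection $G\to U$. So $U$ satisfies (F), and Proposition~\ref{unip} gives $\dim U\leqslant1$.

\smallskip

3. (G)$\Rightarrow$(M). Let $X$ be an irreducible $G$-variety. Dividing by the kernel, we may assume that the action is faithful. In view of \eqref{ineq}, we must show that every family $F$ in $X$ satisfies
\begin{equation}\label{goal}
\dim F-s_F\leqslant\dim X-\max_{x\in X}\dim G\cdot x.
\end{equation}
If $F$ is dense, it contains an orbit of maximal dimension and \eqref{goal} is an equality. So assume that its closure $Z$ is not $X$.

Let $\pi\colon X'\to X$ be the normalization of the blow-up of $X$ along $Z$. This morphism is proper and birational, and by fact (c) the faithful action of $G$ lifts to $X'$. The set $\pi^{-1}(Z)$ is the support of an effective Cartier divisor and maps onto $Z$. Hence one of its irreducible components is a prime divisor $D$ with $\pi(D)=Z$. Since $G$ is connected, $D$ is $G$-stable.

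By Lemma~\ref{divisor}, applied to its identity component, the kernel of the action of $G$ on $D$ has dimension at most $1$. So, by Lemma~\ref{generic} and the theorem on fiber dimensions, a general point $y\in D$ has these three properties:
\begin{itemize}
\item $\dim G\cdot y\geqslant\dim G-1$;
\item $\pi(y)\in F$;
\item the fiber of $D\to Z$ through $y$ has dimension $\dim X-1-\dim F$.
\end{itemize}
The fibers of $G\cdot y\to G\cdot\pi(y)$ are translates of a subset of this fiber. Therefore
\[
\dim G-1\leqslant\dim G\cdot y\leqslant s_F+(\dim X-1-\dim F),
\]
that is, $\dim F-s_F\leqslant\dim X-\dim G$. No orbit has dimension greater than $\dim G$, so \eqref{goal} follows. \qed

\begin{thebibliography}{AK15}

\bibitem[A85]{A85} D.~N.~Akhiezer, \emph{Actions with a finite number of orbits}, Funct. Anal. Appl. \textbf{19} (1985), 1--4.

\bibitem[AK15]{AK15} I.~Arzhantsev, P.~Kotenkova, \emph{Equivariant embeddings of commutative linear algebraic groups of corank one}, Doc. Math. \textbf{20} (2015), 1039--1053.

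\bibitem[B91]{B91} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in Mathematics, Vol.~126, Springer, New York, 1991.

\bibitem[LV83]{LV83} D.~Luna, Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[P19]{P19} V.~L.~Popov, \emph{Orbit closures of the Witt group actions}, Trudy Mat. Inst. Steklova \textbf{307} (2019), 212--216.

\bibitem[P21]{P21} V.~L.~Popov, \emph{Algebraic groups whose orbit closures contain only finitely many orbits}, Transform. Groups \textbf{26} (2021); arXiv:1707.06914.

\bibitem[S79]{S79} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Mathematics, Vol.~67, Springer, New York, 1979.

\bibitem[T06]{T06} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, arXiv:math/0602228.

\bibitem[V86]{V86} E.~B.~Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

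\end{thebibliography}

\end{document}
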